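\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\tcbset{arc=0mm,colframe=white,colback=black!7.5!white}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
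\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}

\title{Global weak solutions to viscoelastic phase separation\\ with full cross-diffusion and without stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Zhou--Zhang--E model of viscoelastic phase separation, coupled to the Navier--Stokes--Peterlin equations, in two and three space dimensions. Earlier existence theorems for this system either weaken the cross-diffusion by a factor $\kappa<1$ or add diffusion to the bulk stress, and they need diffusion of the conformation tensor. For positive mobility we remove all three modifications. Global weak solutions with the energy inequality exist for all data of finite energy, with no growth restriction on the potential. The same holds for the degenerate mobility $\phi^2(1-\phi)^2$ and the Flory--Huggins potential if the bulk modulus vanishes in the pure phases. An example shows that this condition is necessary for the weak closedness of the flux law.
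\end{abstract}

\section{Introduction}
A quenched polymer solution does not demix like a mixture of simple liquids. The chains relax much more slowly than the solvent moves, and for some time the polymer-rich phase forms a network. Tanaka \cite{Tanaka} called this \emph{viscoelastic phase separation} and modelled it with a bulk stress $q$. Zhou, Zhang and E \cite{ZZE} gave a version that dissipates the free energy. There the volume fraction $\phi$ and the stress $q$ are driven by the same relative velocity. Their mobility matrix therefore has rank one. The energy law bounds one combination of the two driving forces, but neither force separately.

Brunk and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite{BL1} coupled this model to a diffusive Peterlin equation for the conformation tensor $\CC$. They obtained global weak solutions in two dimensions after multiplying the cross-diffusion by $\kappa<1$, and they asked about the physical value $\kappa=1$. In \cite{BL2} they reached $\kappa=1$, also for degenerate mobilities, by adding a term $\eps_1\Delta q$. Brunk \cite{Brunk} treated three dimensions with $\eps_1>0$ and without $\CC$, and recorded the case $\eps_1=0$ as unresolved. For a single fluid, the three-dimensional Peterlin model with stress diffusion was solved in \cite{BLL}.

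Without stress diffusion, the closest results concern mixtures at rest. Gau and Hopf \cite{GH} proved well-posedness of the $(\phi,q)$-system with constant mobility. Gau, Hopf and Liero \cite{GHL} constructed weak solutions for a degenerate variant with flux $m(\phi)\na(\mu-A(\phi)q)$, in which the bulk modulus $A$ may be positive in the pure phases. Both papers use a change of variables that turns the stress equation into an ordinary differential equation. For the system of \cite{BL1} this reduction requires a constant mobility. Neither paper includes a velocity or a conformation tensor.

We prove existence for the full system without any of these modifications. The argument has three main features.
\begin{itemize}
\item We never estimate $\na q$ or $\na\mu$ separately. At each fixed time the flux law is an elliptic relation that bounds second derivatives of $\phi$, and all equations are linear in $q$ and the fluxes. This is a fixed-time form of the entropy estimate of \cite{EG}. Bounds in $H^2$ are also read off from the dissipation in \cite{GHL,CGGGR}. For degenerate mobility we use an integral identity from thin-film theory \cite{DGG}.
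\item Compactness of $\CC$ follows from a transport inequality for an oscillation defect. This strategy is due to Masmoudi \cite{Masmoudi}, who treated the FENE-P, Giesekus and Phan-Thien--Tanner models. For the Giesekus model see also \cite{BLLM,BLM}. The Peterlin stress is quadratic, while the quadratic part of its energy sees only $\tr\CC$. We find a convex function of $\CC$ for which the inequality nevertheless closes. We know of no earlier existence theorem for this model without stress diffusion, even for one fluid.
\item One case stays open: degenerate mobility with $\kappa=1$, $\eps_1=0$ and a bulk modulus that does not vanish in both pure phases. We show that exactly in this case the flux law is not weakly closed.
\end{itemize}

Section 2 describes the model. Weak solutions are defined in Section 3, and the results are stated in Section 4. Sections 5--8 contain the existence proof and Section 9 the counterexample.

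\section{Mathematical Model}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain with outer normal $\bnu$. Let $T>0$ be arbitrary and $Q=(0,T)\times\Omega$. The free energy is
\begin{equation}\label{eq:E}
E=\int_\Omega\frac{c_0}2|\na\phi|^2+F(\phi)+\frac12q^2+\frac12|\bu|^2+\frac14(\tr\CC)^2-\frac12\ln\det\CC .
\end{equation}
We write $\D\bu=\frac12(\na\bu+\na\bu^\top)$ and, for matrices $\LL$ and $\BB=\BB^\top$,
\[
\TT(\BB)=(\tr\BB)\BB,\quad \RR(\BB)=(\tr\BB)\I-(\tr\BB)^2\BB,\quad \GG(\LL,\BB)=\LL\BB+\BB\LL^\top+h(\phi)\RR(\BB).
\]
The coefficients $m,n,A,\tau,\eta,h$ are evaluated at $\phi$. The system reads
\begin{tcolorbox}
\begin{equation}\label{eq:model}
\begin{aligned}
\p_t\phi+\bu\cdot\na\phi&=\di(m\na\mu)-\kappa\di\big(n\na(Aq)\big),\qquad \mu=-c_0\Delta\phi+F'(\phi),\\
\p_tq+\bu\cdot\na q&=-q/\tau+A\Delta(Aq)-\kappa A\di(n\na\mu)+\eps_1\Delta q,\\
\p_t\bu+(\bu\cdot\na)\bu&=\di(2\eta\D\bu)-\na p+\di\TT(\CC)+\mu\na\phi,\qquad \di\bu=0,\\
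\p_t\CC+(\bu\cdot\na)\CC&=\GG(\na\bu,\CC)+\eps_2\Delta\CC .
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent The unmodified model is $m=n^2$, $\kappa=1$, $\eps_1=\eps_2=0$. The main theorem of \cite{BL1} has $d=2$, $\kappa<1$, $\eps_1=0$, $\eps_2>0$. We put
\[
a=\sqrt m,\quad b=\frac{\kappa n}{\sqrt m},\quad \ell=\sqrt{1-b^2},\qquad \J=a\na\mu-b\na(Aq),\quad \K=\ell\,\na(Aq).
\]
Then the right-hand sides of the first two equations are $\di(a\J)$ and $-q/\tau+A\di(\ell\K-b\J)+\eps_1\Delta q$. On $\p\Omega$ we require
\[
\p_\nu\phi=\J\cdot\bnu=\K\cdot\bnu=\eps_1\p_\nu q=0,\qquad \bu=\mathbf 0,\qquad \eps_2\p_\nu\CC=\mathbf 0 .
\]

\subsection{Assumptions}
Let $C^j_b$ denote the functions on $\R$ whose derivatives up to order $j$ are continuous and bounded. Throughout, $c_0>0$, $\kappa\in[0,1]$, $\eps_1,\eps_2\ge0$ and $A\in C^1_b$. The functions $\tau,\eta,h$ are continuous and lie between two positive constants. We consider two cases.
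\begin{itemize}
\item[(R)] \emph{Regular case.} We have $\kappa^2n^2\le m$, $a\in C^2_b$, $\inf a>0$ and $b,\ell\in C^1_b$. The potential $F\in C^2(\R)$ satisfies $F\ge-c_F$ and $F''\ge-c_F$ for some $c_F\ge0$.
\item[(D)] \emph{Degenerate case.} We have $n(s)=s(1-s)$ and $m=n^2$ on $[0,1]$. Thus $a=n$, $b=\kappa$ and $\ell=\sqrt{1-\kappa^2}$. The potential $F\in C([0,1])\cap C^2(0,1)$ satisfies $F''\ge-c_F$, and $nF''$ is bounded.
\end{itemize}
If $m=n^2$ with $n\in C^2_b$ and $\inf n>0$, the conditions on the mobilities in (R) hold for every $\kappa\in[0,1]$. Case (D) contains the Flory--Huggins potential. In both cases we set $\Pi(s)=\int_{1/2}^s aF''$.

\subsection{Preliminaries}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $L^p(X)$ for $L^p(0,T;X)$. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the solenoidal fields in $C_c^\infty(\Omega)^d$. On $H^2_\nu=\{f\in H^2(\Omega):\p_\nu f=0\}$ we have
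\begin{equation}\label{eq:GN}
\|f\|_{H^2}\le c(\|\Delta f\|_2+\|f\|_2),\qquad \|\na f\|_4\le c\|f\|_{H^1}^{1/4}\|f\|_{H^2}^{3/4}.
\end{equation}
Moreover, $L^\infty(L^2)\cap L^2(H^1)\subset L^{10/3}(Q)\cap L^{8/3}(L^4)$. For positive semidefinite $\BB$ the Frobenius norm satisfies $|\BB|\le\tr\BB$.

We use the following facts on Young measures \cite{Ball,FMP}. A bounded sequence $z_k$ in $L^2(Q)$ has a subsequence that generates a Young measure, whose averages we denote by $\av{\cdot}$. Let $f$ be a Carath\'eodory function. If $f(\cdot,z_k)$ is equi-integrable, it converges weakly in $L^1$ to $\av f$. If $f\ge0$, then $\int\av f\le\liminf\int f(\cdot,z_k)$. Perturbations that tend to zero in measure do not change the Young measure, and it is a Dirac mass exactly when $z_k$ converges in measure. Finally, a further subsequence admits a \emph{decomposition}: there are $\tilde z_k$ such that $|\tilde z_k|^2$ is equi-integrable and $z_k-\tilde z_k\to0$ in $L^s(Q)$ for all $s<2$.

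Let $f^r$ be the mollification of $f$ in $x$. For $\bu\in L^2(V)$, $f\in L^p(Q)$ with $2\le p<\infty$, and $\Omega'\Subset\Omega$, the commutator lemma of DiPerna and Lions \cite{DL} states that
\begin{equation}\label{eq:comm}
e_r:=\bu\cdot\na f^r-(\di(\bu f))^r\to0\quad\text{in }L^s((0,T)\times\Omega'),\qquad \tfrac1s=\tfrac12+\tfrac1p .
\end{equation}
In the next two lemmas $\bu\in L^2(V)$, and the test functions $\psi$ belong to $C_c^\infty([0,T)\times\Omega)$.

\begin{Lemma}\label{lem:ren}
Let $\eps\ge0$, and let $Z\in L^4(Q)$, $G\in L^{4/3}(Q)$, $Z_0\in L^2(\Omega)$ be vector valued. Suppose that $\int_Q\big(Z(\p_t\psi+\bu\cdot\na\psi+\eps\Delta\psi)+G\psi\big)+\int_\Omega Z_0\psi(0)=0$ for all $\psi$. If $\Psi\in C^2$ is convex with bounded Hessian and $\psi\ge0$, then
\[
\int_Q\Big(\Psi(Z)(\p_t\psi+\bu\cdot\na\psi+\eps\Delta\psi)+\Psi'(Z)\cdot G\,\psi\Big)+\int_\Omega\Psi(Z_0)\psi(0)\ge0 .
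\]
Equality holds if $\eps=0$.
\end{Lemma}
\begin{proof}
On $\Omega'$ we have $\p_tZ^r+\bu\cdot\na Z^r-\eps\Delta Z^r=G^r+e_r$ and $Z^r(0)=Z_0^r$, where $e_r\to0$ in $L^{4/3}$. Multiply by $\Psi'(Z^r)\psi$ and use $\Psi'(Z^r)\cdot\Delta Z^r\le\Delta\Psi(Z^r)$. As $r\to0$, $\Psi'(Z^r)$ converges in $L^4$ and $\Psi(Z^r)$ converges in $L^2$. This gives the claim.
\end{proof}

\begin{Lemma}\label{lem:zero}
Let $0\le\omega\in L^2(Q)$, $g\in L^1(Q)$ and $0\le\Lambda\in L^1(Q)$, with $g\le\Lambda\omega$. If $\int_Q\big(\omega(\p_t\psi+\bu\cdot\na\psi)+g\psi\big)\ge0$ for all $\psi\ge0$, then $\omega=0$.
\end{Lemma}
\begin{proof}
Extend all functions by zero to $t<0$. Then $\p_t\omega^r\le-\bu\cdot\na\omega^r+g^r+e_r$ in distributions, and the right-hand side is locally integrable. Let $\beta(s)=s/(\sigma+s)$ with $\sigma>0$. Mollifying in time shows that we may multiply by $\beta'(\omega^r)\ge0$. By \eqref{eq:comm}, the limit $r\to0$ gives
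\[
\p_t\beta(\omega)+\di(\bu\beta(\omega))\le\beta'(\omega)g\le\Lambda\frac{\sigma\omega}{(\sigma+\omega)^2}.
\]
Test with cut-off functions $\chi_j(x)$ that vanish near $\p\Omega$, equal $1$ at distance more than $2/j$ from it, and satisfy $|\na\chi_j|\le cj$. Hardy's inequality gives $\bu\cdot\na\chi_j\to0$ in $L^1(Q)$. Hence $\int_\Omega\beta(\omega(t))\le\int_Q\Lambda\sigma\omega(\sigma+\omega)^{-2}$ for almost every $t$. As $\sigma\to0$, the right-hand side tends to zero by dominated convergence. The left-hand side tends to $|\{\omega(t)>0\}|$.
\end{proof}

Oscillations of the conformation tensor will be measured by the convex function
\begin{equation}\label{eq:Psi}
\Psi(\BB)=\tfrac14(\tr\BB)^2+\Gamma(\BB),\qquad\Gamma(\BB)=\sqrt{1+|\BB|^2}.
\end{equation}

\begin{Lemma}\label{lem:convex}
For symmetric positive semidefinite matrices $\BB,\CC$ we have
\[
|\BB-\CC|^2\le c\,\Gamma(\CC)\big[\Psi(\BB)-\Psi(\CC)-\Psi'(\CC):(\BB-\CC)\big].
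\]
\end{Lemma}
\begin{proof}
Put $\XX=\BB-\CC$. The bracket is at least $\frac14(\tr\XX)^2$. If $\tr\BB\ge2\tr\CC$, then $|\XX|\le\tr\BB+\tr\CC\le3\tr\XX$, and we are done.

Otherwise every $\MM\neq\mathbf0$ on the segment between $\BB$ and $\CC$ satisfies $\Gamma(\MM)\le c\Gamma(\CC)$. Write $\XX=\alpha\MM/|\MM|+\XX^\perp$ with $\XX^\perp:\MM=0$. Then
\[
\Psi''(\MM)[\XX,\XX]\ge\tfrac12(\tr\XX)^2+|\XX^\perp|^2/\Gamma(\MM).
\]
Since $\tr\MM\ge|\MM|$, we have $|\alpha|\le|\tr\XX|+\sqrt d\,|\XX^\perp|$. Thus $|\XX|^2\le c\Gamma(\CC)\Psi''(\MM)[\XX,\XX]$, and Taylor's formula finishes the proof.
\end{proof}

\section{Weak solution}
Let $\mathcal X=\{\bxi\in C^2(\overline\Omega)^d:\bxi\cdot\bnu=0\text{ on }\p\Omega\}$. As is usual for thin-film equations \cite{DGG}, we express $\int_\Omega a\na\mu\cdot\bxi$ through first derivatives of $\phi$. For $\bxi\in\mathcal X$ let
\begin{align*}
\N(\phi;\bxi)={}&-c_0\int_\Omega\Big(a\na\phi\cdot\na\di\bxi+a'\big(\na\phi\otimes\na\phi+\tfrac12|\na\phi|^2\I\big):\na\bxi+\tfrac12a''|\na\phi|^2\na\phi\cdot\bxi\Big)\\
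&-\int_\Omega\Pi(\phi)\di\bxi .
\end{align*}
For $\phi\in H^2_\nu$, integration by parts and $\Delta\phi\na\phi=\di(\na\phi\otimes\na\phi-\frac12|\na\phi|^2\I)$ give
\begin{equation}\label{eq:N}
\N(\phi;\bxi)=\int_\Omega\Big(c_0\Delta\phi\,\di(a\bxi)-\Pi(\phi)\di\bxi\Big).
\end{equation}
For smooth functions this equals $\int_\Omega a\na\mu\cdot\bxi$.

We say that the initial data have \emph{finite energy} if the following holds. First, $\phi_0\in H^1(\Omega)$ and $F(\phi_0)\in L^1(\Omega)$, with $0\le\phi_0\le1$ in case (D). Second, $q_0\in L^2(\Omega)$ and $\bu_0\in H$. Third, $\CC_0\in L^2(\Omega)$ is symmetric and positive definite a.e., with $\ln\det\CC_0\in L^1(\Omega)$. Their energy \eqref{eq:E} is denoted by $E_0$.

\begin{Definition}\label{def}
A \emph{weak solution} of \eqref{eq:model} is a tuple $(\phi,q,\J,\K,\bu,\CC)$ with the following properties. First,
\begin{gather*}
\phi\in L^\infty(H^1)\cap L^4(W^{1,4}),\quad a\na\phi\in L^2(H^1),\quad q\in L^\infty(L^2),\quad \bu\in L^\infty(H)\cap L^2(V),\\
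\CC\in L^\infty(L^2)\cap L^4(Q),\qquad \Pi(\phi),\ \J,\ \K,\ \eps_1\na q,\ \eps_2\na\CC\in L^2(Q).
\end{gather*}
The field $a\na\phi$ has zero normal trace, $\CC$ is symmetric and positive definite a.e., and $0\le\phi\le1$ in case (D). Second,
\begin{gather}
\int_Q\Big(\phi(\p_t\psi+\bu\cdot\na\psi)-a\J\cdot\na\psi\Big)=-\int_\Omega\phi_0\psi(0),\label{w1}\\
\int_Q\Big(q(\p_t\psi+\bu\cdot\na\psi)-\frac{q\psi}\tau-(\ell\K-b\J)\cdot\na(A\psi)-\eps_1\na q\cdot\na\psi\Big)=-\int_\Omega q_0\psi(0),\label{w2}\\
\int_Q\Big(\bu\cdot\p_t\bv+\big(\bu\otimes\bu+c_0\na\phi\otimes\na\phi-2\eta\D\bu-\TT(\CC)\big):\na\bv\Big)=-\int_\Omega\bu_0\cdot\bv(0),\label{w3}\\
\int_Q\Big(\CC(\p_t\psi+\bu\cdot\na\psi)+\GG(\na\bu,\CC)\psi-\eps_2(\na\psi\cdot\na)\CC\Big)=-\int_\Omega\CC_0\psi(0)\label{w4}
\end{gather}
for all $\psi\in C_c^\infty([0,T)\times\overline\Omega)$ and all solenoidal $\bv\in C_c^\infty([0,T)\times\Omega)^d$. Third, for almost every $t$ and all $\bxi\in\mathcal X$ the \emph{flux laws}
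\begin{equation}\label{w5}
\int_\Omega\J\cdot\bxi=\N(\phi;\bxi)+\int_\Omega Aq\di(b\bxi),\qquad\int_\Omega\K\cdot\bxi=-\int_\Omega Aq\di(\ell\bxi)
\end{equation}
hold. Terms with a vanishing factor $\eps_i$ are omitted.
\end{Definition}

No defect measures occur, and the flux laws hold on all of $\Omega$, including the pure phases. With $\TT=\TT(\CC)$, the dissipation is
\begin{align*}
\mathcal D=\int_\Omega\Big(&|\J|^2+|\K|^2+\frac{q^2}\tau+2\eta|\D\bu|^2+\frac h2(\tr\CC)^2\tr(\TT+\TT^{-1}-2\I)\\
&+\eps_1|\na q|^2+\frac{\eps_2}2|\na\tr\CC|^2\Big).
\end{align*}
Each of its terms is nonnegative.

\section{Main Results}
\begin{tcolorbox}
\begin{Theorem}\label{main}
Let $d\in\{2,3\}$, $\kappa\in[0,1]$ and $\eps_1,\eps_2\ge0$. Assume either {\rm(R)}, or {\rm(D)} together with
\begin{equation}\label{eq:alt}
A(0)=A(1)=0\qquad\text{or}\qquad\kappa<1\qquad\text{or}\qquad\eps_1>0 .
\end{equation}
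Then for all initial data of finite energy and every $T>0$, system \eqref{eq:model} has a weak solution that satisfies
\begin{equation}\label{eq:EI}
E(t)+\int_0^t\mathcal D\le E_0\qquad\text{for a.e. }t\in(0,T).
\end{equation}
In case {\rm(R)} we also have $\phi\in L^4(H^2)$.
\end{Theorem}
\end{tcolorbox}

Condition \eqref{eq:alt} cannot be dropped from a compactness argument that rests on the energy bounds.

\begin{Proposition}\label{counter}
Assume {\rm(D)} and suppose that \eqref{eq:alt} fails. Then there are time-independent functions $\phi_k\in C^\infty(\overline\Omega)\cap H^2_\nu$ with $0<\phi_k<1$, and $q_k\in C^1(\overline\Omega)$, with the following properties. They converge weakly-$*$ in $W^{1,\infty}\times L^\infty$ and satisfy \eqref{w5} with $\J=\K=\mathbf 0$. Their limit does not.
\end{Proposition}

\begin{Remark}\
\begin{itemize}
\item The condition $\kappa^2n^2\le m$ is sharp. Linearise about a constant state with $q=0$ and $A\ne0$, for $\eps_1=0$. On a Neumann eigenfunction with large eigenvalue $\lambda$, the $(\phi,q)$-block has trace $\sim-c_0m\lambda^2$. If $\kappa^2n^2>m$, its determinant is $\sim c_0A^2(m-\kappa^2n^2)\lambda^3$, so the growth rates are unbounded. The energy estimate of \cite{BL1} tacitly uses $n^2\le m$.
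\item We ask for more smoothness of $\p\Omega$ and of the mobilities than \cite{BL1}, and for a positive definite $\CC_0$. On the other hand, $F$ may grow arbitrarily fast, and \eqref{eq:EI} involves the full free energy.
\item For $\eps_1>0$, case (D) needs no relation between $A$ and $n$. In \cite{BL2} the quotients $A/n$ and $A'/n$ must be bounded when $m=n^2$.
\end{itemize}
\end{Remark}

The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item[1)] We solve a regularised problem by a Galerkin method for the velocity and the fluxes.
\item[2)] We use the flux laws to bound $\na\phi$ in $L^4(Q)$, uniformly in the regularisation.
\item[3)] We prove strong convergence of $\na\phi$, $\bu$ and $\CC$.
\item[4)] We pass to the limit in the equations and in the energy inequality.
\end{enumerate}

\section{Galerkin Approximation}
\subsection{Regularised data}
Let $k\in\mathbb N$ and $\delta=1/k$. Using the Neumann heat semigroup, put
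\[
\phi_{0k}=e^{\delta\Delta}\phi_0,\qquad q_{0k}=e^{\delta\Delta}q_0,\qquad\CC_{0k}=e^{\delta\Delta}\CC_0+\delta\I .
\]
These converge in $H^1\times L^2\times L^2$. The initial velocity is left unchanged.

We replace $a,b,\ell,A,\tau,\eta,h$ by smooth functions $a_k,\dots,h_k$ with bounds independent of $k$. They converge locally uniformly, together with the derivatives named in Section 2.1. In case (D) we leave $a,b,\ell$ unchanged and arrange that $A_k=A$ at $0$ and $1$. The relation $b^2+\ell^2=1$ is not needed below.

Next we choose smooth potentials $F_k$, each with bounded second derivative. We require that $F_k,F_k''\ge-c$, that $F_k\to F$ and $\Pi_k\to\Pi$ locally uniformly, and that $|F_k-F|\le\delta$ on the range of $\phi_{0k}$. In case (D) these conditions refer to $[0,1]$.

In case (R), extend $F$ beyond a large interval $[-M,M]$ as a $C^1$ function, by quadratic polynomials with large leading coefficients, and mollify. In case (D), approximate $F''+c_F$ in $L^1(a(s)\,ds)$ by $0\le g_k\in C_c^\infty(0,1)$, and solve $F_k''=g_k-c_F$ with $F_k=F$ at $0$ and $1$. The convergence is uniform, because the Green function of $(0,1)$ is bounded by $a(s)$.

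Jensen's inequality for the convex functions $F(s)+c_Fs^2/2$ and $-\ln\det$ shows that the regularised initial energies satisfy $\limsup_k E_{0k}\le E_0$. From now on, constants $c$ do not depend on $k$.

\begin{Proposition}\label{approx}
For each $k$ there are $\phi_k\in L^2(H^2_\nu)$ and $q_k,\J_k,\K_k,\bu_k,\CC_k$ that solve \eqref{w1}--\eqref{w5} with the following changes. The data are regularised, $\eps_i$ is replaced by $\eps_i+\delta$, and $a\J$ is replaced by $a\J+\delta\na\phi$ in \eqref{w1}. The tensor $\CC_k$ is positive definite a.e., and $0\le\phi_k\le1$ in case {\rm(D)}. The corresponding energy and dissipation satisfy
\begin{equation}\label{eq:EIk}
E_k(t)+\int_0^t\mathcal D_k\le E_{0k}+c\delta\qquad\text{for a.e. }t.
\end{equation}
Moreover, $\bu_k\in L^2(V)$ and
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\phi_k\|_{L^\infty(H^1)}+\|(q_k,\bu_k,\CC_k)\|_{L^\infty(L^2)}+\|\CC_k\|_{L^4(Q)}\le c,\\
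\big\|\big(\J_k,\K_k,\na\bu_k,\sqrt{\eps_1+\delta}\,\na q_k,\sqrt{\eps_2+\delta}\,\na\CC_k\big)\big\|_{L^2(Q)}\le c .
\end{gathered}
\end{equation}
\end{Proposition}

The rest of this section proves the proposition. We omit the index $k$.

\subsection{The discrete problem}
We keep the transport equations exact and discretise the transporting fields, as in the theory of compressible flow \cite{FNP}. Let $V_N$ be increasing finite-dimensional spaces of solenoidal $C_c^\infty$ fields whose union is dense in $V$. Let $\mathcal X_N$ be increasing finite-dimensional subspaces whose union is dense in $\mathcal X$. We look for $\phi,q$ and a symmetric $\CC$ with Neumann boundary conditions, and for $\bu(t)\in V_N$ and $\J(t)\in\mathcal X_N$, such that
\begin{equation}\label{eq:gal}
\begin{aligned}
\p_t\phi-\delta\Delta\phi&=-\bu\cdot\na\phi+\di(a\J),\\
\p_tq-(\eps_1+\delta)\Delta q&=-\bu\cdot\na q-q/\tau+A\di(\ell\K-b\J),\\
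\p_t\CC-(\eps_2+\delta)\Delta\CC&=-(\bu\cdot\na)\CC+\GG(\na\bu,\CC),\\
\int_\Omega\p_t\bu\cdot\bv&=\int_\Omega\big(\bu\otimes\bu+c_0\na\phi\otimes\na\phi-2\eta\D\bu-\TT(\CC)\big):\na\bv,\\
\int_\Omega(N^{-1}\p_t\J+\J)\cdot\bxi&=\N(\phi;\bxi)+\int_\Omega Aq\di(b\bxi)
\end{aligned}
\end{equation}
for all $\bv\in V_N$ and $\bxi\in\mathcal X_N$. Here $\K\in\mathcal X_N$ is the function of $(\phi,q)$ defined by the second law in \eqref{w5} for $\bxi\in\mathcal X_N$. We take $\J(0)=\mathbf 0$, and $\bu(0)$ is the $L^2$-projection of $\bu_0$.

This is a semilinear parabolic system coupled to ordinary differential equations. Let $X^\alpha$, $7/8<\alpha<1$, be the fractional power space of the Neumann Laplacian in $L^4(\Omega)$. It embeds into $C^{1,\gamma}(\overline\Omega)$ for some $\gamma>0$, so the right-hand sides are Lipschitz on bounded sets. By \cite[Section 3.3]{Henry} there is a local solution, continuous with values in $X^\alpha$, which can be continued as long as it stays bounded. By Schauder theory it is classical for $t>0$.

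\emph{Invariant regions.} In case (D) the first equation reads
\[
\p_t\phi-\delta\Delta\phi+(\bu-a'\J)\cdot\na\phi=\phi(1-\phi)\di\J .
\]
The maximum principle gives $0\le\phi\le1$.

On a compact interval of existence, let $\theta(t)=\frac\delta2e^{-\gamma_0t}$ with $\gamma_0>\sup(2|\na\bu|+h(\tr\CC)^2)$. We claim that $\CC>\theta\I$. Otherwise there are a first time, a point and a unit vector $z$ with $\CC z=\theta z$. Up to that time $f=z\cdot\CC z-\theta$ is nonnegative. At the point in question $f=0$ and
\[
(\p_t-(\eps_2+\delta)\Delta+\bu\cdot\na)f\ge\big(\gamma_0-2|\na\bu|-h(\tr\CC)^2\big)\theta>0 .
\]
This contradicts the maximum principle at an interior point, and Hopf's lemma at a boundary point.

\emph{Energy.} Test the five equations in \eqref{eq:gal} with $\mu$, $q$, $\frac12((\tr\CC)\I-\CC^{-1})$, $\bu$ and $\J$. By \eqref{eq:N} and the definition of $\K$,
\[
\int_\Omega\Big(\mu\di(a\J)+Aq\di(\ell\K-b\J)\Big)=-\|\J\|_2^2-\|\K\|_2^2-\frac1{2N}\frac{d}{dt}\|\J\|_2^2 .
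\]
The capillary terms cancel, because $\int_\Omega\mu\,\bu\cdot\na\phi=c_0\int_\Omega\na\phi\otimes\na\phi:\na\bu$. The elastic terms cancel against $\int_\Omega\TT:\na\bu$, because
\[
\tfrac12\big((\tr\CC)\I-\CC^{-1}\big):\GG(\na\bu,\CC)=\TT:\na\bu-\tfrac h2(\tr\CC)^2\tr(\TT+\TT^{-1}-2\I).
\]
Finally, $\int_\Omega\Delta\CC:\CC^{-1}\ge0$ and $\int_\Omega\mu\Delta\phi\le-c_0\|\Delta\phi\|_2^2+c\|\na\phi\|_2^2$. Therefore
\begin{equation}\label{eq:EN}
\frac d{dt}\Big(E+\frac1{2N}\|\J\|_2^2\Big)+\mathcal D+c_0\delta\|\Delta\phi\|_2^2\le c\delta\|\na\phi\|_2^2 .
\end{equation}
The elastic energy density is at least $\frac18(\tr\CC)^2-c$, and
\[
(\tr\CC)^2\tr(\TT+\TT^{-1}-2\I)\ge(\tr\CC)^4-2d(\tr\CC)^2 .
\]
Gronwall's lemma, Korn's inequality and the conservation of $\int_\Omega\phi$ now give \eqref{eq:EIk} and all bounds in \eqref{eq:bounds} except the one on $\na\CC$. For that bound we test the third equation with $\CC$, which yields
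\[
\frac12\frac d{dt}\|\CC\|_2^2+(\eps_2+\delta)\|\na\CC\|_2^2\le2\|\na\bu\|_2\|\CC\|_4^2+c\|\CC\|_2^2 .
\]
The right-hand side is bounded in $L^1(0,T)$.

\emph{Continuation.} For fixed $N$, \eqref{eq:EN} bounds $\bu$, $\J$ and $\K$ in $L^\infty(C^2)$. The trace $s=\tr\CC$ satisfies $\p_ts-(\eps_2+\delta)\Delta s+\bu\cdot\na s\le C_Ns$, so $\CC$ is bounded. Hence the $L^4$-norms of the first three right-hand sides in \eqref{eq:gal} are at most $C_{N,k}(1+\|(\phi,q,\CC)\|_{X^\alpha})$. The variation of constants formula and the singular Gronwall lemma exclude blow-up. The solution thus exists on $[0,T]$.

\subsection{The limit $N\to\infty$}
For fixed $k$, the functions $\phi_N$ are bounded in $L^2(H^2)$, and $q_N,\CC_N$ are bounded in $L^2(H^1)$. Their time derivatives are bounded in $L^1((W^{1,4})^*)$. The Aubin--Lions lemma \cite{Simon} and interpolation give a subsequence along which $\phi_N$, $\na\phi_N$, $q_N$ and $\CC_N$ converge in $L^3(Q)$ and a.e. For each $\bv\in\bigcup_NV_N$ the functions $t\mapsto\int_\Omega\bu_N\cdot\bv$ are equicontinuous. Together with the bound in $L^2(V)$, this gives convergence of $\bu_N$ in $L^2(Q)$.

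The fields $\J_N,\K_N,\na\bu_N,\na q_N,\na\CC_N$ converge weakly in $L^2(Q)$. They enter linearly and are multiplied by factors that converge strongly in $L^2(Q)$. The other terms are at most cubic in the strongly convergent quantities, and $N^{-1}\p_t\J_N\to0$ in distributions. So the limit solves the regularised equations for test functions in $\bigcup V_N$ and $\bigcup\mathcal X_N$, and by density for all test functions.

The bounds and \eqref{eq:EIk} persist by weak lower semicontinuity and Fatou's lemma. Here we extend $-\ln\det$ by $+\infty$ to singular matrices, so the limit $\CC$ is positive definite a.e. This proves Proposition \ref{approx}.

\section{A priori Estimates}
We now improve \eqref{eq:bounds} by means of the flux laws. We omit the index $k$ and fix a time at which $\phi\in H^2_\nu$, $q\in H^1$, the laws \eqref{w5} hold, and $\|\phi\|_{H^1}+\|q\|_2\le c$. By \eqref{eq:N} and density, \eqref{w5} extends to all $\bxi\in H^1(\Omega)^d$ with $\bxi\cdot\bnu=0$. The first law becomes
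\begin{equation}\label{eq:flux}
c_0\int_\Omega\Delta\phi\di(a\bxi)+\int_\Omega aF''\na\phi\cdot\bxi=\int_\Omega\J\cdot\bxi-\int_\Omega Aq\di(b\bxi).
\end{equation}

\subsection{Regular case}
Take $\bxi=\na\phi/a(\phi)$. Since $\di(b\bxi)=(b/a)\Delta\phi+(b/a)'|\na\phi|^2$, we obtain with \eqref{eq:GN}
\[
\|\phi\|_{H^2}^2\le c\big(1+\|\J\|_2+\|\Delta\phi\|_2+\|\na\phi\|_4^2\big)\le c\big(1+\|\J\|_2+\|\phi\|_{H^2}^{3/2}\big).
\]
Hence
\begin{equation}\label{eq:R}
\|\phi\|_{H^2}^2\le c(1+\|\J\|_2),\qquad\|\na\phi\|_4\le c(1+\|\J\|_2)^{3/8}.
\end{equation}
For $\bxi\in H^1_0$, \eqref{eq:flux} and \eqref{eq:R} then give
\[
\Big|\int_\Omega\Pi(\phi)\di\bxi\Big|\le c\Big(\|\J\|_2+(1+\|\Delta\phi\|_2)(1+\|\na\phi\|_4)\Big)\|\bxi\|_{H^1}\le c(1+\|\J\|_2)\|\bxi\|_{H^1}.
\]
The divergence maps $H^1_0$ onto the mean-free functions in $L^2$. So $\Pi(\phi)$ differs from its mean by at most $c(1+\|\J\|_2)$ in $L^2$. By Chebyshev's inequality, $|\phi|\le c$ on a set of measure at least $|\Omega|/2$, and there $|\Pi(\phi)|\le c$. This bounds the mean, and we conclude that
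\begin{equation}\label{eq:Pi}
\|\Pi(\phi)\|_2\le c(1+\|\J\|_2).
\end{equation}

\subsection{Degenerate case}
Here $\Pi$ is uniformly bounded. Put $e=|\na\phi|^2$ and $P=\int_\Omega\Delta\phi\di(a\na\phi)$. Suppose first that $\phi$ is smooth with $\p_\nu\phi=0$. Then $\frac12\p_\nu e=-\mathrm{II}(\na\phi,\na\phi)$ on $\p\Omega$, where $\mathrm{II}$ is the second fundamental form. We have
\begin{align*}
P&=\int_\Omega\big(a|\Delta\phi|^2+a'e\Delta\phi\big),\\
P&=\int_\Omega\big(a|\na^2\phi|^2+a'\,\na^2\phi\na\phi\cdot\na\phi\big)+\int_{\p\Omega}a\,\mathrm{II}(\na\phi,\na\phi),\\
0&=\int_\Omega\di(a'e\na\phi)=\int_\Omega\big(a''e^2+a'e\Delta\phi+2a'\,\na^2\phi\na\phi\cdot\na\phi\big).
\end{align*}
The second line follows from $\na\phi\cdot\na\Delta\phi=\frac12\Delta e-|\na^2\phi|^2$. Add the first line to twice the second, subtract the third, and use $a''=-2$. This gives
\begin{equation}\label{eq:id}
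3P=\int_\Omega\big(a|\Delta\phi|^2+2a|\na^2\phi|^2+2e^2\big)+2\int_{\p\Omega}a\,\mathrm{II}(\na\phi,\na\phi).
\end{equation}
Since $a$ is a polynomial, \eqref{eq:id} extends by density to all $\phi\in H^2_\nu$.

For our $\phi$, which has values in $[0,1]$, let $y^2=\int_\Omega(a|\na^2\phi|^2+e^2)$. The trace theorem in $W^{1,1}$ yields
\[
\int_{\p\Omega}ae\le c\int_\Omega\big(e+e^{3/2}+a|\na\phi||\na^2\phi|\big)\le c(1+y).
\]
Taking $\bxi=\na\phi$ in \eqref{eq:flux}, we arrive at
\[
y^2\le c\Big(1+y+\|\J\|_2+\Big|\int_\Omega Aq\Delta\phi\Big|\Big).
\]
Each alternative in \eqref{eq:alt} controls the last integral.
\begin{itemize}
\item If $A(0)=A(1)=0$, then $|A|\le ca$ on $[0,1]$. The integral is at most $cy$.
\item If $\kappa<1$, the integral equals $-\ell^{-1}\int_\Omega\K\cdot\na\phi$ by \eqref{w5}. It is at most $c\|\K\|_2$.
\item If $\eps_1>0$, the integral equals $-\int_\Omega(A\na q\cdot\na\phi+A'qe)$. It is at most $c(\|\na q\|_2+y)$.
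\end{itemize}
In all three cases,
\begin{equation}\label{eq:D}
y^2\le c\big(1+\|\J\|_2+\|\K\|_2+\eps_1\|\na q\|_2\big).
\end{equation}

We restore the index and integrate \eqref{eq:R}, \eqref{eq:Pi} and \eqref{eq:D} in time. In both cases, (R) and (D), we obtain
\begin{equation}\label{eq:key}
\|\na\phi_k\|_{L^4(Q)}+\big\|\sqrt{a_k(\phi_k)}\,\na^2\phi_k\big\|_{L^2(Q)}+\|\Pi_k(\phi_k)\|_{L^2(Q)}\le c .
\end{equation}
In case (R), $\phi_k$ is also bounded in $L^4(H^2)$.

\section{Compactness}
We pass to subsequences without further notice. Let $(\phi,q,\J,\K,\bu,\CC)$ be the weak or weak-$*$ limit provided by \eqref{eq:bounds}.

\subsection{The Cahn--Hilliard part}
By \eqref{w1}, $\p_t\phi_k$ is bounded in $L^2((H^1)^*)$. Hence $\phi_k\to\phi$ in $C([0,T];L^2)$ and a.e. We claim that
\begin{equation}\label{eq:gradconv}
\na\phi_k\to\na\phi\quad\text{in }L^r(Q)\text{ for all }r<4 .
\end{equation}

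By \eqref{eq:key}, the functions $w_k=\int_0^{\phi_k}a_k(s)\,ds$ are bounded in $L^2(H^2)$. They converge in $L^2(Q)$, and so in $L^2(H^1)$ by interpolation. Thus $a_k(\phi_k)\na\phi_k\to a(\phi)\na\phi$ a.e. It follows that $\na\phi_k\to\na\phi$ a.e.\ outside the set $Z=\{a(\phi)=0\}$. In case (R) this set is empty.

In case (D) we have $\na\phi=0$ a.e.\ on $Z$. For $0<\sigma\le1/8$ let $\beta=\sigma aa'/(\sigma+a)$. On $[0,1]$,
\[
|\beta|\le\sqrt{\sigma a},\qquad\beta'\ge\frac{\sigma^2(a')^2}{(\sigma+a)^2}-2\sigma,\qquad(a')^2=1-4a .
\]
Now use $\int_Q\beta'(\phi_k)|\na\phi_k|^2=-\int_Q\beta(\phi_k)\Delta\phi_k$ and \eqref{eq:key}. We get
\[
\frac18\int_{\{a(\phi_k)\le\sigma\}}|\na\phi_k|^2\le c\sqrt\sigma .
\]
The measure of $Z\cap\{a(\phi_k)>\sigma\}$ tends to zero, and $|\na\phi_k|^2$ is bounded in $L^2(Q)$. Hence $\limsup_k\int_Z|\na\phi_k|^2\le c\sqrt\sigma$ for every such $\sigma$.

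So in both cases $\na\phi_k\to\na\phi$ in measure. Together with \eqref{eq:key} this proves \eqref{eq:gradconv}.

\subsection{The Navier--Stokes part}
By \eqref{w3}, \eqref{eq:bounds} and \eqref{eq:key}, $\p_t\bu_k$ is bounded in $L^{4/3}(V^*)$. Therefore
\begin{equation}\label{eq:uconv}
\bu_k\to\bu\quad\text{in }L^3(Q).
\end{equation}
Let $\av\cdot$ refer to the Young measure of $(\na\bu_k,\CC_k)$, with integration variables $(\LL,\BB)$. It is carried by positive semidefinite $\BB$, and $\av{|\LL|^2+|\BB|^4}\in L^1(Q)$. We put
\[
\YY=\LL-\na\bu,\qquad\XX=\BB-\CC,\qquad\text{so that}\qquad\av\YY=\av\XX=\mathbf 0 .
\]
By \eqref{eq:gradconv} and \eqref{eq:uconv}, the limit satisfies \eqref{w3} with $\av{\TT(\BB)}$ in place of $\TT(\CC)$.

The next lemma says that oscillations of the elastic stress work against those of the velocity gradient. It plays the role of the corresponding identities in \cite{Masmoudi,BLM}.

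\begin{Lemma}\label{lem:visc}
Almost everywhere in $Q$ we have $\eta(\phi)\av{|\YY|^2}+\av{\TT(\BB):\YY}\le0$.
\end{Lemma}
\begin{proof}
Let $\bv_k=\bu_k-\bu$ and $\bS_k=2\eta(\phi)\D\bv_k+\TT(\CC_k)-\av{\TT(\BB)}$. Both $\na\bv_k$ and $\bS_k$ tend weakly to zero in $L^2(Q)$. Subtracting the two momentum equations, we see that $\p_t\bv_k-\di(\bS_k+\ZZ_k)$ annihilates solenoidal test functions, where
\[
\ZZ_k=2\big(\eta_k(\phi_k)-\eta(\phi)\big)\D\bu_k-(\bu_k\otimes\bu_k-\bu\otimes\bu)-c_0(\na\phi_k\otimes\na\phi_k-\na\phi\otimes\na\phi).
\]
By \eqref{eq:gradconv} and \eqref{eq:uconv}, $\ZZ_k\to\mathbf0$ in $L^{3/2}(Q)$. With $\curl\bv=\na\bv-\na\bv^\top$ it follows that
\begin{equation}\label{eq:vort}
(\p_t-\Delta)\curl\bv_k=\curl\di(\bS_k-\na\bv_k+\ZZ_k)\quad\text{in }\mathcal D'(Q).
\end{equation}

Fix $\zeta\in C_c^\infty(Q)$ and regard $Q$ as a subset of a large space-time torus. There the operator $\mathcal L=\p_t-\Delta+1$ is invertible. By the Marcinkiewicz multiplier theorem \cite{Grafakos}, the operators $\p_i\p_j\mathcal L^{-1}$, $\p_i\mathcal L^{-1}$, $\mathcal L^{-1}$ and the Leray projection $\mathbb P$ are bounded on $L^p$ for $1<p<\infty$. The symbols of $\p_i\mathcal L^{-1}$ and $\mathcal L^{-1}$ vanish at infinity. So these two operators are compact on $L^2$, and by interpolation on $L^p$.

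\emph{Step 1: a comparison field without concentrations.} Apply the decomposition of Section 2.2 to $\HH_k=\zeta(\bS_k-\na\bv_k)$. We obtain $\tilde\HH_k$ such that $|\tilde\HH_k|^2$ is equi-integrable and $\HH_k-\tilde\HH_k\to\mathbf0$ in $L^{3/2}$. Put $\WW_k=\mathcal L^{-1}\mathbb P\di\tilde\HH_k$.

The map $\tilde\HH_k\mapsto\na\WW_k$ is bounded on $L^2$ and on $L^4$. Splitting $\tilde\HH_k$ into a bounded part and a part that is small in $L^2$, we see that $|\na\WW_k|^2$ is equi-integrable. Since $\di\WW_k=0$, Parseval's identity gives
\begin{equation}\label{eq:pars}
\int(\tilde\HH_k+\na\WW_k):\na\WW_k=-\int|\WW_k|^2\le0,\qquad\int\na\WW_k:\na\WW_k^\top=0 .
\end{equation}

\emph{Step 2: comparison.} By \eqref{eq:vort} and the Leibniz rule,
\[
\mathcal L(\zeta\curl\bv_k-\curl\WW_k)=\curl\di(\HH_k-\tilde\HH_k+\zeta\ZZ_k)+f_{0k}+\sum_{i=1}^d\p_if_{ik}.
\]
The $f_{ik}$ are linear in $\na\bv_k,\bS_k,\ZZ_k$, with fixed coefficients in $C_c^\infty(Q)$. They therefore tend weakly to zero in $L^{3/2}$. The mapping properties above give $\zeta\curl\bv_k-\curl\WW_k\to\mathbf0$ in $L^{3/2}$.

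Since $\bv_k\to\mathbf0$ in $L^2$, both the curl and the divergence of $\zeta\bv_k-\WW_k$ tend to zero in $L^{3/2}$. The Calder\'on--Zygmund inequality yields $\zeta\na\bv_k-\na\WW_k\to\mathbf0$ in $L^{3/2}$.

\emph{Step 3: conclusion.} By Step 2, the sequences $(\na\WW_k,\tilde\HH_k+\na\WW_k)$ and $(\zeta\na\bv_k,\zeta\bS_k)$ generate the same Young measure. The integrands in \eqref{eq:pars} are equi-integrable. Passing to the limit, we find
\[
\int_Q\zeta^2\big\langle\big(\eta(\phi)(\YY+\YY^\top)+\TT(\BB)\big):\YY\big\rangle\le0,\qquad\int_Q\zeta^2\av{\YY:\YY^\top}=0 .
\]
As $\zeta$ is arbitrary, both relations hold pointwise a.e., and the lemma follows.
\end{proof}

\subsection{Conformation tensor}
We prove that
\begin{equation}\label{eq:Cconv}
\CC_k\to\CC\quad\text{in }L^r(Q)\text{ for all }r<4 .
\end{equation}
If $\eps_2>0$, this follows from \eqref{eq:bounds}, \eqref{w4} and the Aubin--Lions lemma. So let $\eps_2=0$. With $\Psi$ from \eqref{eq:Psi}, define the defect
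\[
\omega=\av{\Psi(\BB)}-\Psi(\CC)\in L^2(Q),\qquad\text{and put}\quad\rho=\Gamma(\CC)\in L^4(Q).
\]
Lemma \ref{lem:convex} and $\av\XX=\mathbf0$ give
\begin{equation}\label{eq:var}
\av{|\XX|^2}\le c\rho\,\omega .
\end{equation}

\emph{Step 1: a transport inequality for $\omega$.} The source terms of the equations for $\CC_k$ are bounded in $L^{4/3}(Q)$, and $\delta\na\CC_k\to0$ in $L^2(Q)$. So $\CC$ solves $\p_t\CC+\di(\bu\CC)=\av{\GG(\LL,\BB)}$ weakly, with initial value $\CC_0$. By Lemma \ref{lem:ren}, for $0\le\psi\in C_c^\infty([0,T)\times\Omega)$,
\begin{equation}\label{eq:t1}
\int_Q\Big(\Psi(\CC)(\p_t\psi+\bu\cdot\na\psi)+\Psi'(\CC):\av{\GG(\LL,\BB)}\psi\Big)+\int_\Omega\Psi(\CC_0)\psi(0)=0 .
\end{equation}

Next we apply Lemma \ref{lem:ren} to $\CC_k$, with $\eps=\delta$ and the convex function
\[
\Psi_M(\BB)=\tfrac{M^2}2\Big(\sqrt{1+(\tr\BB)^2/M^2}-1\Big)+\Gamma(\BB).
\]
Since $\Psi_M'$ is bounded, all integrands are equi-integrable, and we may let $k\to\infty$. We have $\Psi_M\to\Psi$ and $\Psi_M'\to\Psi'$ pointwise as $M\to\infty$. Moreover, $0\le\Psi_M\le\Psi$ and $|\Psi_M'(\BB)|\le c(1+|\BB|)$. As $\av{|\LL|^2+|\BB|^4}\in L^1(Q)$, dominated convergence gives
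\begin{equation}\label{eq:t2}
\int_Q\Big(\av{\Psi(\BB)}(\p_t\psi+\bu\cdot\na\psi)+\av{\Psi'(\BB):\GG(\LL,\BB)}\psi\Big)+\int_\Omega\Psi(\CC_0)\psi(0)\ge0 .
\end{equation}
Subtracting \eqref{eq:t1} from \eqref{eq:t2}, we obtain the integral inequality of Lemma \ref{lem:zero} with
\[
g=\av{\Xi:\GG(\LL,\BB)}\in L^1(Q).
\]
Here
\[
\Xi=\Psi'(\BB)-\Psi'(\CC)=\tfrac12(\tr\XX)\I+\Theta,\qquad\Theta=\frac\BB{\Gamma(\BB)}-\frac\CC{\Gamma(\CC)} .
\]

\emph{Step 2: the estimate of $g$.} Comparing the unit vectors in the directions $(1,\BB)$ and $(1,\CC)$ shows that
\begin{equation}\label{eq:Theta}
|\Theta|\le\frac{2|\XX|}{\max\{\Gamma(\BB),\rho\}} .
\end{equation}
We split $g=g_1+g_2+g_3+g_4$ according to
\[
\GG(\LL,\BB)=(\YY\BB+\BB\YY^\top)+(\na\bu\,\XX+\XX\na\bu^\top)+h\big(\RR(\BB)-\RR(\CC)\big)+\GG(\na\bu,\CC).
\]

For $g_1$ we use $(\tr\XX)\BB=\TT(\BB)-(\tr\CC)\BB$ and $\av\YY=\mathbf0$. Lemma \ref{lem:visc} and \eqref{eq:Theta} give
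\begin{align*}
g_1&=\av{\TT(\BB):\YY}-(\tr\CC)\av{\XX:\YY}+2\av{\Theta:\YY\BB}\\
&\le-\eta(\phi)\av{|\YY|^2}+c\rho\av{|\XX||\YY|}\le c\rho^2\av{|\XX|^2}.
\end{align*}

Since $|\Xi|\le c|\XX|$, we have $g_2\le c|\na\bu|\av{|\XX|^2}$.

For $g_3$, note that $\tr\RR(\BB)=d\tr\BB-(\tr\BB)^3$, and that $(s-s_0)(s^3-s_0^3)\ge(s-s_0)^4$ for $s,s_0\ge0$. Also, $|\RR(\BB)-\RR(\CC)|\le c\max\{\Gamma(\BB),\rho\}^2|\XX|$. Positivity of $\BB$ implies that $\Gamma(\BB)$ and $|\XX|$ are both at most $|\tr\XX|+c\rho$. With \eqref{eq:Theta} and Young's inequality we get
\begin{align*}
\Xi:\big(\RR(\BB)-\RR(\CC)\big)&\le\tfrac d2(\tr\XX)^2-\tfrac12(\tr\XX)^4+c(\rho+|\tr\XX|)|\XX|^2\\
&\le c\rho|\XX|^2-\tfrac12(\tr\XX)^4+c(\tr\XX)^2|\XX|\le c\rho|\XX|^2 .
\end{align*}
Hence $g_3\le c\rho\av{|\XX|^2}$.

Finally, $\Gamma$ has bounded third derivatives and $\av\XX=\mathbf0$. Taylor's formula gives $|\av\Xi|=|\av\Theta|\le c\av{|\XX|^2}$. Thus $g_4\le c(\rho|\na\bu|+\rho^3)\av{|\XX|^2}$.

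Summing the four estimates and using \eqref{eq:var}, we find
\[
g\le c(\rho|\na\bu|+\rho^3)\av{|\XX|^2}\le c\big(|\na\bu|^2+\rho^4\big)\,\omega .
\]
The factor in front of $\omega$ belongs to $L^1(Q)$. Lemma \ref{lem:zero} yields $\omega=0$, and so $\av{|\XX|^2}=0$ by \eqref{eq:var}. Therefore $\CC_k\to\CC$ in measure. With the bound in $L^4(Q)$ this proves \eqref{eq:Cconv}.

\section{Limit passing}
\subsection{The equations}
All coefficient functions, evaluated at $\phi_k$, converge boundedly a.e. So do their derivatives that occur in Definition \ref{def}. The terms with a factor $\delta$ tend to zero by \eqref{eq:bounds}.

Equations \eqref{w1} and \eqref{w2} are linear in $\J_k,\K_k,q_k$ and $\eps_1\na q_k$, which converge weakly in $L^2(Q)$. Their factors converge strongly in $L^2(Q)$. In particular, by \eqref{eq:gradconv},
\[
\na\big(A_k(\phi_k)\psi\big)=A_k(\phi_k)\na\psi+\psi A_k'(\phi_k)\na\phi_k\to\na\big(A(\phi)\psi\big)\quad\text{in }L^2(Q).
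\]
No strong convergence of $q_k$ is needed. Equations \eqref{w3} and \eqref{w4} follow from \eqref{eq:gradconv}, \eqref{eq:uconv}, \eqref{eq:Cconv} and the weak convergence of $\na\bu_k$ and $\eps_2\na\CC_k$.

For the flux laws, multiply \eqref{w5} by a function in $C_c(0,T)$ and integrate in time. The first integral in $\N$ is at most cubic in $\na\phi_k$, so it converges by \eqref{eq:gradconv}. The functions $\Pi_k(\phi_k)$ converge a.e.\ and are bounded in $L^2(Q)$, so they converge weakly to $\Pi(\phi)$. The terms with $q_k$ are treated as above. As $\mathcal X$ is separable, \eqref{w5} holds for almost every $t$ and all $\bxi\in\mathcal X$.

The regularity required in Definition \ref{def} is inherited from \eqref{eq:bounds} and \eqref{eq:key}. The normal trace of $a\na\phi$ vanishes because $a_k(\phi_k)\na\phi_k$ converges weakly in $L^2(H^1)$.

\subsection{The energy inequality}
Multiply \eqref{eq:EIk} by a nonnegative function in $C_c(0,T)$ and integrate. The quadratic terms are weakly lower semicontinuous. Here we use that $\tau_k(\phi_k)^{-1/2}q_k$ and $\eta_k(\phi_k)^{1/2}\D\bu_k$ converge weakly in $L^2(Q)$ to $\tau(\phi)^{-1/2}q$ and $\eta(\phi)^{1/2}\D\bu$.

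The potential, the elastic energy density and the relaxation term are bounded below, and $(\phi_k,\CC_k)$ converges a.e. So Fatou's lemma applies to them. Applied to the elastic energy, it also shows that $\CC$ is positive definite a.e. Since $\limsup_k E_{0k}\le E_0$, we obtain \eqref{eq:EI}. This completes the proof of Theorem \ref{main}. \qed

\section{Loss of compactness in the pure phases}
We prove Proposition \ref{counter}. Here $\kappa=1$, so $b=1$ and $\ell=0$. By the symmetry $\phi\mapsto1-\phi$, $q\mapsto-q$, we may assume that $A(0)\ne0$.

Take a ball $B_{r_2}(x_0)\Subset\Omega$ and a radius $0<r_1<r_2$, and write $r=|x-x_0|$. Let $\phi_*\ge0$ be a smooth radial function that is supported in $\{r<r_1\}$ and constant near $x_0$. We take it so small that $\max\phi_*<1$ and $A\neq0$ on $[0,\max\phi_*]$. Let $0\not\equiv\chi\in C_c^\infty(r_1,r_2)$ with $|\chi|\le1$. For large $k$ put
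\[
\phi_k=\phi_*+\frac{2+\chi(r)\sin kr}k,\qquad A(\phi_k)q_k=\int_0^ra(\phi_k)\,\p_r\mu_k\,ds,
\]
where $\mu_k=-c_0\Delta\phi_k+F'(\phi_k)$. Both $\phi_k$ and $q_k$ are constant for $r\ge r_2$. By construction $a(\phi_k)\na\mu_k=\na(A(\phi_k)q_k)$. Thus \eqref{w5} holds with $\J=\K=\mathbf0$.

Write $\dot\phi_k=\p_r\phi_k$. Integrating by parts and using $a''=-2$, we find
\begin{align*}
A(\phi_k)q_k={}&\Pi(\phi_k)-\Pi(\phi_k(x_0))-c_0a(\phi_k)\Delta\phi_k+\frac{c_0}2a'(\phi_k)\dot\phi_k^2\\
&+c_0\int_0^r\Big(\dot\phi_k^3+\frac{d-1}s\,a'(\phi_k)\dot\phi_k^2\Big)ds .
\end{align*}
Every term is uniformly bounded. So, along a subsequence, $(\phi_k,q_k)$ converges weakly-$*$ in $W^{1,\infty}\times L^\infty$ to some $(\phi_*,q)$.

On the annulus $r_1<r<r_2$ we have
\[
\dot\phi_k=\chi\cos kr+O(1/k),\qquad a(\phi_k)\Delta\phi_k=-(2+\chi\sin kr)\chi\sin kr+O(1/k).
\]
Averaging the oscillations gives
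\[
A(0)q=\mathrm{const}+\frac{3c_0}4\chi(r)^2+\frac{c_0(d-1)}2\int_{r_1}^r\frac{\chi(s)^2}s\,ds .
\]
This function takes different values near $r_1$ and near $r_2$. But $\phi_*=0$ on the annulus, so \eqref{w5} with $\J=\mathbf0$ would force $A(0)q$ to be constant there. This proves the proposition. \qed

\begin{Remark}
The force $\mu_k\na\phi_k$ is radial and hence a gradient. With $\bu=\mathbf0$ and $\CC=d^{-1/2}\I$, the pairs $(\phi_k,q_k)$ are therefore steady states of \eqref{eq:model} when the relaxation term $q/\tau$ is switched off. Conversely, let $A(0)=A(1)=0$. Then Sections 6.2 and 7.1 show that \eqref{w5} passes to the limit along every sequence with $\phi_k\in H^2_\nu$, $0\le\phi_k\le1$, and $(\phi_k,q_k,\J_k)$ bounded in $H^1\times L^2\times L^2$.
\end{Remark}

\section{Conclusion and Outlook}
For positive mobility, system \eqref{eq:model} has global weak solutions in two and three dimensions for all $\kappa\in[0,1]$ and $\eps_1,\eps_2\ge0$. This settles the case $\kappa=1$ raised in \cite{BL1} and the case $\eps_1=0$ left open in \cite{Brunk}. It also shows that the conformation tensor needs no diffusion. The same conclusions hold for the degenerate mobility under condition \eqref{eq:alt}.

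We have neither proved nor disproved existence for the degenerate mobility when $\kappa=1$, $\eps_1=0$ and $A$ is nonzero in a pure phase. The simulations in \cite{BL1} use such a bulk modulus. Proposition \ref{counter} shows that small ripples of $\phi$ can then carry a finite stress into the limit. A treatment of this case would have to exclude such ripples dynamically, or admit an additional stress in the pure phases.

\end{document}
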